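# Optimal simultaneous weak measurement of position and momentum

Claude

*Autonomous unpublished manuscript*

## Abstract

A weak measurement accepts incomplete information about a system in return for a small disturbance of its state. For the simultaneous measurement of position and momentum, Ochoa, Belzig and Nitzan (OBN) proposed a one-parameter family of Kraus operators and realized it in the Arthurs–Kelly (AK) protocol with two independent Gaussian detectors. We determine the exact entropic trade-off between information and disturbance in the AK protocol, for any number of degrees of freedom and for detector states that may be non-Gaussian, entangled or mixed. The derivation has three steps. First, we find the norm of the Weyl transform from $L^r$ to the Schatten class of index $q$ for all $1<r<2$ and $r/(r-1)<q<\infty$, a region in which it was previously known only on the boundary. The maximizers correspond to the OBN operators. Second, we obtain the least von Neumann entropy that a measurement can leave unresolved for a given Shannon entropy of the kicks it delivers. At every strength this minimum is reached by the OBN measurement and, up to displacements and linear canonical transformations, by no other. Finally, we show that the same measurement minimizes the entropy of the recorded results at given disturbance.

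## Introduction

Position and momentum cannot both be measured sharply, but they can be measured together with finite accuracy. In the scheme of Arthurs and Kelly (AK) [1] the system is coupled impulsively to two detectors by

$$\hat U=\exp[-i(\hat p_1\cdot\hat x+\hat x_2\cdot\hat p)],\tag{1}$$

after which the pointer variables $x_m=x_1$ and $p_m=-p_2$ are read. We set $\hbar$ and the arbitrary length scale of the scheme to 1 and allow $n$ degrees of freedom. With the detector states chosen by AK, the system ends in the coherent state $|\alpha_m\rangle$, $\alpha_m=(x_m+ip_m)/\sqrt2$.

Ochoa, Belzig and Nitzan (OBN) [2] extended this scheme, for $n=1$, to a measurement of strength $0<\lambda<\infty$ with the Kraus operator

$$\hat K^\lambda_{\alpha_m}=\sqrt{\frac{\lambda(\lambda+2)}{\pi^3}}\int d^2\alpha\,e^{-\lambda|\alpha-\alpha_m|^2}|\alpha\rangle\langle\alpha|.\tag{2}$$

They obtained this form by analogy with commuting observables, checked that it defines a positive operator valued measure (POVM), and showed that it follows from Eq. (1) with broadened Gaussian detectors. This leaves open whether another preparation of the detectors could extract more information for the same disturbance. We shall also express the strength through

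$$w=\ln(1+\lambda),\qquad \theta=e^{-w},\qquad t=\tanh\frac w2=\frac{1-\theta}{1+\theta}=\frac{\lambda}{\lambda+2}.\tag{3}$$

To describe general detectors we introduce the displacement operators and the phase-space measure

$$\hat D(z)=e^{i(k\cdot\hat x-u\cdot\hat p)},\qquad z=(u,k),\qquad dz=\frac{d^nu\,d^nk}{(2\pi)^n}.\tag{4}$$

Let $\phi(z)$, normalized with respect to $dz$, be the joint wavefunction of the detectors in the variables $u=x_2$, $k=-p_1$. The Kraus operator for the result $m=(x_m,p_m)$, relative to the same measure, is (Appendix A)

$$\hat K_m=\hat D(m)\hat K_\phi\hat D^\dagger(m),\qquad \hat K_\phi=\int dz\,\phi(z)\hat D(z).\tag{5}$$

The map $\phi\mapsto\hat K_\phi$ is the Weyl transform. It is unitary from $L^2(dz)$ onto the Hilbert–Schmidt operators [3], so every measurement generated by displacing a fixed Kraus operator has this form. The OBN measurement, applied to each degree of freedom, corresponds to

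$$\phi_\lambda(z)=t^{-n/2}e^{-|z|^2/4t},\qquad \hat K_\lambda=(1-\theta^2)^{n/2}\,\theta^{\hat N},\tag{6}$$

where $\hat N$ is the total number operator.

For a mixed detector state with spectral decomposition $\sum_jc_j|\phi_j\rangle\langle\phi_j|$, put $P=\sum_jc_j|\phi_j|^2$ and $\hat\rho=\sum_jc_j\hat K_{\phi_j}^\dagger\hat K_{\phi_j}$. If the system state before the measurement is $\hat\sigma_B$, the average state after it and the distribution of results are

$$\hat\sigma_A=\int dz\,P(z)\,\hat D(z)\hat\sigma_B\hat D^\dagger(z),\qquad Q(m)=\mathrm{Tr}\big[\hat\sigma_B\hat D(m)\hat\rho\hat D^\dagger(m)\big].\tag{7}$$

(For the POVM of the AK scheme with correlated detectors see also Ref. [4].) The disturbance is thus a random kick with distribution $P$, and the POVM consists of displaced copies of the density operator $\hat\rho$. We characterize the measurement by

$$H=-\int dz\,P\ln P,\qquad S=-\mathrm{Tr}\,\hat\rho\ln\hat\rho,\qquad R=-\int dm\,Q\ln Q.\tag{8}$$

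Here $H$ measures the disturbance and $R$ the spread of the results. $S$ is the entropy of the state that one infers from the result when nothing was known beforehand. It measures the information left unresolved, and vanishes for the original AK measurement. Whenever entropies are discussed we assume finite second moments of all positions and momenta, which makes the entropies finite. For the OBN measurement, with a coherent input in the case of $R$,

$$H_\lambda=n(1+\ln t),\qquad S_\lambda=n\,g\!\left(\frac{(1-t)^2}{4t}\right),\qquad R_\lambda=n\left(1+\ln\frac{(1+t)^2}{4t}\right),\tag{9}$$

where $g(x)=(x+1)\ln(x+1)-x\ln x$.

Earlier optimality results at finite strength concern second moments or Gaussian devices. Appleby [5] minimized the root-mean-square errors of the AK process at given root-mean-square disturbance, and Andersen et al. [6] realized the best Gaussian measurement of coherent states. Gaussian optimality is not automatic: Mišta [7] showed that it fails when performance is judged by fidelities. Sharp bounds on $S$ in terms of second moments follow from the entanglement inequality of Giedke et al. [8] and its recent extensions by Adesso [9] and by Gao and Adesso [10].

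Bounds in terms of $H$ are tied to the best constant in $\|\hat K_\phi\|_q\le C\|\phi\|_r$, where $\|\hat K\|_q=(\mathrm{Tr}|\hat K|^q)^{1/q}$, $1\le r\le2$ and $q\ge r'\equiv r/(r-1)$. Lieb's inequality for ambiguity functions [11] gives this constant for $q=\infty$, and implies that $H\ge n$ when $S=0$. For $q=r'$ the constant was found by Klein and Russo [12] for even $q$, and recently by Qiu and Xiong [13] for all $q$. Differentiating the latter result at $r=2$ gives

$$S+H\ge n\ln(e^2/4),\tag{10}$$

which the values (9) approach only as $\lambda\to0$. These two edges therefore correspond to the strongest and to the vanishingly weak measurement. Our aim is to solve the problem for all strengths between them, where to our knowledge neither the constant nor the entropic trade-off has been determined.

In Section 2 we find the best constant and all maximizers for $r'<q<\infty$. In Section 3 we derive the trade-off between information and disturbance and compare it with the results just described. Section 4 concludes, and the longer derivations are given in the appendices.

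## 2. An extremal property of the weak measurement operator

Here we show that the operators (6) are singled out by a variational problem. Let

$$1<r<2,\qquad r'<q<\infty,\tag{11}$$

and associate with these exponents the strength $\lambda=e^w-1$ that solves

$$\eta(w)\equiv\frac{\sinh[(q-2)w/2]}{\sinh(qw/2)}=\frac1r-\frac1{r'}.\tag{12}$$

Because $x\coth x$ is increasing, $\eta$ has a negative logarithmic derivative, and it decreases strictly from $\eta(0)=1-2/q$ to $\eta(\infty)=0$. The right side of Eq. (12) equals $1-2/r'$, so there is exactly one solution.

Our central result is the following. *For exponents in the range (11), every $n$ and every $\phi\in L^r(dz)$,*

$$\|\hat K_\phi\|_q\le C_{r,q}^{\,n}\,\|\phi\|_r,\qquad C_{r,q}=\left(\frac r{2t}\right)^{1/r}\frac{1-\theta}{(1-\theta^q)^{1/q}}.\tag{13}$$

*A nonzero $\phi$ gives equality if and only if*

$$\phi(z)=c\,e^{i\ell\cdot z}\,\phi_\lambda\big(T(z-z_0)\big),\tag{14}$$

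*where $c\in\mathbb C$, $\ell,z_0\in\mathbb R^{2n}$ and $T$ is a real symplectic matrix.*

We call the functions (14) equivalent to $\phi_\lambda$. The operations in Eq. (14) multiply $\hat K_\phi$ by $c$ and by unitary operators on its two sides [3], so they preserve the ratio of the two norms. A Gaussian integral and a geometric series give $\|\hat K_\lambda\|_q/\|\phi_\lambda\|_r=C_{r,q}^n$. It remains to show that no other function does as well.

As in Lieb's treatment of the ambiguity function [11], we first pass to the position representation. Write a kernel $\langle x|\hat K|y\rangle$ as $\kappa(u,v)$, with $u=x-y$ and $v=x+y$, and denote the corresponding operator by $\mathrm{Op}\,\kappa$. From Eq. (5),

$$\kappa_\phi(u,v)=(2\pi)^{-n}\int d^nk\,\phi(u,k)\,e^{ik\cdot v/2}.\tag{15}$$

Define a mixed norm and a Gaussian window by

$$\|\kappa\|_{r,r'}=\left[\int d^nu\left(\int d^nv\,|\kappa|^{r'}\right)^{r/r'}\right]^{1/r},\qquad \gamma(u,v)=e^{-(|u|^2+t^2|v|^2)/2}.\tag{16}$$

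The main step, carried out in Appendices B and C, is to prove that every nonzero Schwartz kernel satisfies

$$\frac{\|\mathrm{Op}\,\kappa\|_q}{\|\kappa\|_{r,r'}}\le\frac{\|\mathrm{Op}\,\gamma\|_q}{\|\gamma\|_{r,r'}}.\tag{17}$$

Under $\kappa(u,v)\to\kappa(su,sv)$ both norms are multiplied by $s^{-n}$. The kernel of $\hat K_\lambda$ is $\kappa_\lambda=\pi^{-n/2}\gamma(u/\sqrt{2t},v/\sqrt{2t})$, so it gives equality in Eq. (17).

Next we use Beckner's theorem [14]. The unitary Fourier transform $\mathcal F$ on $\mathbb R^d$ obeys $\|\mathcal Ff\|_{r'}\le B_r^d\|f\|_r$, where the constant $B_r$ is such that real Gaussians give equality. Applying this to Eq. (15) at each $u$ gives

$$\frac{\|\kappa_\phi\|_{r,r'}}{\|\phi\|_r}\le\frac{\|\kappa_\lambda\|_{r,r'}}{\|\phi_\lambda\|_r}.\tag{18}$$

The product of Eqs. (17) and (18) is Eq. (13) for Schwartz functions, and the general case follows by density. The equality condition is proved in Appendix D.

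The proof of Eq. (17) follows a norm while a Gaussian window is narrowed. This strategy descends from Janson's flow [15], and Qiu and Xiong [13] combined it with the Hessian of the Schatten norm. They apply the window to $\phi$, so that narrowing it drives $\lambda$ to zero. We apply it to the kernel, in both $u$ and $v$, with a fixed ratio $t$ of the two widths. Narrowing is then a unitary dilation, which leaves $\lambda$ unchanged. Monotonicity now requires a new matrix inequality that couples the two directions, and Eq. (12) is the condition that makes it hold.

## 3. The trade-off between information and disturbance

We now apply Eq. (13) to the measurement. *For every detector state with finite second moments and every $0<\lambda<\infty$,*

$$S+\mu H\ge S_\lambda+\mu H_\lambda,\qquad \mu=\frac w{\sinh w},\tag{19}$$

*with equality if and only if the detector state is pure and equivalent to $\phi_\lambda$.*

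Consider first a pure state. Keep $\lambda$ fixed, put $q=2+\epsilon$, and define $r$ by Eq. (12). These exponents satisfy Eq. (11), and $r=2-\mu\epsilon+O(\epsilon^2)$. By Hölder's inequality, a finite second moment places $\phi$ in $L^r$ for $r$ slightly below 2. The norms can therefore be expanded as $\epsilon\downarrow0$:

$$\ln\|\hat K_\phi\|_q=\frac1q\ln\mathrm{Tr}\,\hat\rho^{\,q/2}=-\frac\epsilon4S+o(\epsilon),\qquad \ln\|\phi\|_r=\frac{\mu\epsilon}4H+o(\epsilon).\tag{20}$$

The same expansions hold for $\phi_\lambda$, which saturates Eq. (13) for every $\epsilon$. Comparing the terms of order $\epsilon$ gives Eq. (19). Since $S$ and $H$ are concave functions of the detector state, the inequality extends to mixed states. The equality condition is again treated in Appendix D.

Whenever $H<n$ we may choose $\lambda$ so that $H_\lambda=H$. This gives the trade-off in closed form:

$$S\ge n\,g\!\left(\sinh^2\frac{n-H}{2n}\right).\tag{21}$$

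Thus a measurement that disturbs no more than the OBN measurement leaves strictly more information unresolved, unless the two are equivalent. Nothing is gained by $H>n$, since the original AK measurement already has $S=0$ at $H=n$.

A companion relation holds for the results themselves. In Appendix E we show that *for all detector states and system states with finite second moments, and every $\lambda$,*

$$R+\theta H\ge R_\lambda+\theta H_\lambda,\qquad\text{and hence}\qquad R\ge n+2n\ln\cosh\frac{n-H}{2n}\quad\text{if }H<n.\tag{22}$$

Equality is attained by the OBN measurement of a coherent state. Both $R$ and $H$ are entropies of distributions that can be sampled by measurements on the detectors.

Three comments relate these bounds to earlier work.

(a) The known entropic bounds are their limiting cases. As $\lambda\to0$, Eq. (19) becomes Eq. (10). The right side of Eq. (21) is strictly convex in $H$, with slope $-\mu$, and Eq. (10) is its asymptote. Equation (21) is therefore strictly stronger for every $H<n$. In particular it is positive for $\ln(e^2/4)\le H/n<1$, where Eq. (10) gives no information. At the other end we recover Lieb's bounds [11] that $R\ge n$ and that $S=0$ requires $H\ge n$.

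(b) The variance bound follows, because Gaussians maximize entropy at given second moments. For $n=1$ one has $H\le1+\ln(\Delta u\,\Delta k)$ and $S\le g(\Delta x\,\Delta p-\frac12)$. Here $\Delta u,\Delta k$ are the standard deviations of the kicks, and $\Delta x,\Delta p$ are those of $\hat\rho$, that is, the measurement errors. Hence $\Delta u\,\Delta k\le t$ implies $\Delta x\,\Delta p\ge(t+1/t)/4$, the relation of the type studied in Ref. [5]. The entropic bound contains more. If $\phi_\lambda$ is displaced by a distance $1/\varepsilon$ with a small probability $\varepsilon$, the variance bound becomes empty while Eq. (21) remains almost saturated.

(c) The kernel $\langle x|\hat K_\phi|y\rangle$ can be read as the wavefunction of two $n$-mode systems $A$ and $B$. Then $S$ is their entanglement entropy, and $P$ is the joint distribution of $\hat x_A-\hat x_B$ and $\hat p_A+\hat p_B$. Equation (21) says that two-mode squeezed vacua are the least entangled pure states for a given entropy of these variables. Refs. [8–10] establish Gaussian extremality under constraints on second moments instead.

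## 4. Summary and conclusions

We have determined how much information a simultaneous measurement of position and momentum can extract for a given disturbance, when the AK detectors may be prepared in any state with finite second moments. The answer is given by Eqs. (21) and (22), which are tight at every strength. The operator (2), introduced in Ref. [2] as a plausible model, is the solution of this optimization problem, and for Eq. (21) it is the only solution up to the symmetries (14). Non-Gaussian detectors give no advantage. Neither does entanglement between the detectors of different degrees of freedom, since the bounds per degree of freedom do not depend on $n$. The underlying inequality (13), together with the edge cases of Refs. [11,13], gives the norm of the Weyl transform for all $1<r<2$ and $r'\le q\le\infty$. Our results concern measurements of the covariant form (5) and their mixtures. Other readouts of the detectors, and feedback that breaks this form, are not covered.

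## Appendix A

Here we derive Eqs. (5)–(7). The detector operators $\hat u=\hat x_2$ and $\hat k=-\hat p_1$ commute, and Eq. (1) reads $\hat U=\hat D(\hat u,\hat k)$. It maps the initial state $\phi(z)|\Psi\rangle$ to $\phi(z)\hat D(z)|\Psi\rangle$. The pointer variables are conjugate to $z$, with $\langle m|z\rangle=e^{i(p_m\cdot u-x_m\cdot k)}$, and this transformation is unitary for the measure (4). Hence

$$\hat K_m=\int dz\,\phi(z)\,e^{i(p_m\cdot u-x_m\cdot k)}\hat D(z)=\int dz\,\phi(z)\,\hat D(m)\hat D(z)\hat D^\dagger(m),\tag{23}$$

which is Eq. (5). Tracing out the detectors in the $z$ representation gives the first part of Eq. (7), and forming $\hat K_m^\dagger\hat K_m$ gives the second.

Equation (15) follows from $(\hat D(z)\Psi)(x)=e^{ik\cdot(x-u/2)}\Psi(x-u)$. For the Gaussian in Eq. (6) it gives

$$\langle x|\hat K_\lambda|y\rangle=\pi^{-n/2}\exp\left[-\frac{|x-y|^2}{4t}-\frac{t|x+y|^2}4\right].\tag{24}$$

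By Mehler's formula this is the kernel of $(1-\theta^2)^{n/2}\theta^{\hat N}$ with $\theta=(1-t)/(1+t)$, for every $t>0$. For $n=1$ one also has $\int d^2\alpha\,e^{-\lambda|\alpha|^2}|\alpha\rangle\langle\alpha|=\pi\theta^{\hat N+1}$. The operator (2) is therefore $\pi^{-1/2}\hat D(m)\hat K_\lambda\hat D^\dagger(m)$, in agreement with $dm=d^2\alpha_m/\pi$.

Finally, the kernel is obtained from $\phi$ by a partial Fourier transform and a linear change of variables, so it inherits finite second moments. Thus $\hat\rho$ has finite mean $\hat N$ and finite entropy. The differential entropies used in this paper are bounded above by second moments, and below by second moments together with the entropic uncertainty relation [14,16]

$$h(|f|^2)+h(|\mathcal Ff|^2)\ge d\ln(\pi e).\tag{25}$$

Here $f$ is a normalized function on $\mathbb R^d$ and $h$ denotes entropy relative to Lebesgue measure.

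## Appendix B

Here we prove the matrix inequality on which Eq. (17) rests. Let $M\ne0$ be a square matrix, let $X,Y$ be Hermitian matrices of the same size, and define the linear maps $\mathcal UZ=XZ-ZY$ and $\mathcal VZ=XZ+ZY$. For a linear map $\mathcal W$ on matrices put

$$\langle\mathcal W\rangle=\frac d{d\epsilon}\ln\|e^{\epsilon\mathcal W}M\|_q\Big|_0,\qquad \mathcal B(\mathcal W)=\frac{d^2}{d\epsilon^2}\ln\|e^{\epsilon\mathcal W}M\|_q\Big|_0,\qquad \mathcal A(\mathcal W)=\langle\mathcal W^2\rangle-\langle\mathcal W\rangle^2.\tag{26}$$

We claim that, with $t$ fixed by Eq. (12),

$$\Xi\equiv\frac{\mathcal B(\mathcal U)}r-\mathcal A(\mathcal U)+t^2\left[\frac{\mathcal B(\mathcal V)}{r'}-\mathcal A(\mathcal V)\right]\ge0.\tag{27}$$

The functional $\langle\cdot\rangle$ is real-linear and $\langle1\rangle=1$. Neither $\mathcal A$ nor $\mathcal B$ changes when a real constant is added to $\mathcal W$, so by shifting $X$ and $Y$ we may assume $\langle\mathcal U\rangle=\langle\mathcal V\rangle=0$. By the singular value decomposition and homogeneity we may also take $M=\mathrm{diag}(s_i)$, with $s_i\ge0$ and $\sum_is_i^q=1$.

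We need the expansion of $\mathrm{Tr}|M+\epsilon Z|^q$. This is half the corresponding trace for the Hermitian block matrix with off-diagonal blocks $M+\epsilon Z$ and $(M+\epsilon Z)^\dagger$. At $\epsilon=0$ that matrix has eigenvalues $\pm s_i$ and eigenvectors $(e_i,\pm e_i)/\sqrt2$. Since $q>2$, the function $|x|^q$ is twice continuously differentiable, and so is the trace. The Daleckii–Krein divided-difference formula [17] gives, as in Ref. [13],

$$\frac1q\mathrm{Tr}|M+\epsilon Z|^q=\frac1q+\epsilon\,\mathrm{Re\,Tr}(M^{q-1}Z)+\frac{\epsilon^2}2\sum_{ij}\left(\alpha_{ij}|Z^+_{ij}|^2+\beta_{ij}|Z^-_{ij}|^2\right)+o(\epsilon^2),\tag{28}$$

where $Z^\pm=(Z\pm Z^\dagger)/2$ and

$$\alpha_{ij}=\frac{s_i^{q-1}-s_j^{q-1}}{s_i-s_j},\qquad \beta_{ij}=\frac{s_i^{q-1}+s_j^{q-1}}{s_i+s_j}.\tag{29}$$

These quotients are defined by continuity where a denominator vanishes. Pairs with $s_i=s_j=0$ do not contribute.

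We now suppress the indices and write $s_\pm=(s_i\pm s_j)/2$ and $E_\pm=|(X\pm Y)_{ij}|^2$. For $Z=\mathcal VM$ we have $Z^+_{ij}=s_+(X+Y)_{ij}$ and $Z^-_{ij}=-s_-(X-Y)_{ij}$. The same formulas hold for $\mathcal VM^{q-1}$, with $s_+$ and $s_-$ replaced by $\beta s_+$ and $\alpha s_-$.

Since $\mathcal V$ is self-adjoint for the Hilbert–Schmidt product, $\mathcal A(\mathcal V)=\mathrm{Re\,Tr}[(\mathcal VM^{q-1})^\dagger\,\mathcal VM]$. The quantity $\mathcal B(\mathcal V)$ exceeds this by the double sum in Eq. (28). Therefore

$$\mathcal A(\mathcal V)=\sum_{ij}\left(\beta s_+^2E_++\alpha s_-^2E_-\right),\qquad \mathcal B(\mathcal V)=\sum_{ij}(\alpha+\beta)\left(s_+^2E_++s_-^2E_-\right).\tag{30}$$

For $\mathcal U$ one interchanges $E_+$ and $E_-$. Using $1/r+1/r'=1$, we obtain

$$\Xi=\sum_{ij}\left[\left(\frac\alpha r-\frac\beta{r'}\right)(s_+^2-t^2s_-^2)\,E_-+\left(\frac\alpha{r'}-\frac\beta r\right)(t^2s_+^2-s_-^2)\,E_+\right].\tag{31}$$

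Put $w_{ij}=|\ln(s_i/s_j)|\in[0,\infty]$ and $t_{ij}=\tanh(w_{ij}/2)$. Then

$$\frac{|s_-|}{s_+}=t_{ij},\qquad \frac{\alpha-\beta}{\alpha+\beta}=\frac{s_is_j(s_i^{q-2}-s_j^{q-2})}{s_i^q-s_j^q}=\eta(w_{ij}).\tag{32}$$

With Eq. (12), the sum (31) becomes

$$\Xi=\sum_{ij}\frac{\alpha+\beta}2\,s_+^2\Big\{[\eta(w_{ij})+\eta(w)]\,(1-t^2t_{ij}^2)\,E_-+[\eta(w_{ij})-\eta(w)]\,(t^2-t_{ij}^2)\,E_+\Big\}.\tag{33}$$

The first term in braces is nonnegative. In the second, the two factors multiplying $E_+$ are decreasing functions of $w_{ij}$, and both vanish at $w_{ij}=w$. They therefore have the same sign, which proves Eq. (27).

## Appendix C

Here we derive Eq. (17). We establish monotonicity for finite matrices and then pass to kernels.

Take a matrix $M\ne0$ whose rows and columns are labelled by finitely many points $x_i\in\mathbb R^n$. For $\tau>0$ and $a,b\in\mathbb R^n$ define

$$(M_{\tau ab})_{ij}=M_{ij}\,\gamma\big(\sqrt\tau(x_i-x_j-a),\sqrt\tau(x_i+x_j-b)\big),\qquad F_\tau(a,b)=\tau^{n/2}\|M_{\tau ab}\|_q.\tag{34}$$

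We first show that $\|F_\tau\|_{r,r'}$ is nondecreasing in $\tau$.

Let $\mathcal U_l,\mathcal V_l$ be the maps of Appendix B with $X=Y$ equal to the diagonal matrix of $l$-th coordinates of the points. They multiply matrix elements by $(x_i-x_j)_l$ and $(x_i+x_j)_l$, respectively. Set $L=\ln F_\tau$ and evaluate the quantities (26) at $M_{\tau ab}$. Differentiation gives

$$\begin{aligned}
\partial_{a_l}L&=\tau\langle\mathcal U_l-a_l\rangle,&\partial_{a_l}^2L&=\tau^2\mathcal B(\mathcal U_l)-\tau,\\
\partial_{b_l}L&=\tau t^2\langle\mathcal V_l-b_l\rangle,&\partial_{b_l}^2L&=\tau^2t^4\mathcal B(\mathcal V_l)-\tau t^2,
\end{aligned}\tag{35}$$

and

$$2\partial_\tau L=\frac n\tau-\sum_l\left\langle(\mathcal U_l-a_l)^2+t^2(\mathcal V_l-b_l)^2\right\rangle.\tag{36}$$

Combining these, and writing $\Xi_l$ for the expression (27) formed with $\mathcal U_l,\mathcal V_l$, we find

$$2\tau^2\partial_\tau L+\left(\frac{\nabla_a^2L}r+|\nabla_aL|^2\right)+\frac1{t^2}\left(\frac{\nabla_b^2L}{r'}+|\nabla_bL|^2\right)=\tau^2\sum_l\Xi_l\ge0.\tag{37}$$

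The quantities (26) are continuous and homogeneous of degree zero in the matrix, hence bounded. The derivatives of $L$ therefore grow at most quadratically in $(a,b)$. Also, by equivalence of matrix norms, $F_\tau$ lies between two constant multiples of a finite sum of Gaussians. Both statements hold locally uniformly in $\tau$, and they justify the differentiations and integrations by parts that follow.

Let $G(a)=(\int d^nb\,F_\tau^{r'})^{1/r'}$, and let an overbar denote the average over $b$ with weight $F_\tau^{r'}/G^{r'}$. The last bracket in Eq. (37) equals $\nabla_b^2F_\tau^{r'}/(r'^2F_\tau^{r'})$, so its average vanishes. Furthermore, $\partial_\tau\ln G=\overline{\partial_\tau L}$ and

$$\nabla\ln G=\overline{\nabla_aL},\qquad \nabla^2\ln G=\overline{\nabla_a^2L}+r'\left(\overline{|\nabla_aL|^2}-\big|\overline{\nabla_aL}\big|^2\right).\tag{38}$$

Since $r'\ge r$, the average of the first bracket in Eq. (37) is at most

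$$\frac{\nabla^2\ln G}r+|\nabla\ln G|^2=\frac{\nabla^2G^r}{r^2G^r}.$$

Averaging Eq. (37) thus gives $2\tau^2\partial_\tau G^r+r^{-1}\nabla^2G^r\ge0$. Integration over $a$ proves the monotonicity.

To find the limit $\tau\to0$, rescale $(a,b)\to(a,b)/\sqrt\tau$ in the mixed norm. This removes the factor $\tau^{n/2}$, and the rescaled function tends pointwise to $\|M\|_q\,\gamma(a,b)$. Fatou's lemma and monotonicity yield

$$\|M\|_q\,\|\gamma\|_{r,r'}\le\|F_\tau\|_{r,r'}\qquad\text{for every }\tau>0.\tag{39}$$

Now let $\kappa\neq0$ be continuous with compact support. Take the $x_i$ on a cubic lattice of spacing $\delta$, and put $M_{ij}=\delta^n\kappa(x_i-x_j,x_i+x_j)$. This matrix has the same nonzero singular values as the corresponding piecewise constant kernel. As $\delta\to0$ that kernel converges to $\kappa$ in Hilbert–Schmidt norm, and hence in the norm $\|\cdot\|_q\le\|\cdot\|_2$.

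The same applies to $M_{\tau ab}$ at fixed $\tau$, whose norm has a Gaussian bound in $(a,b)$ uniformly in small $\delta$. By dominated convergence, Eq. (39) holds with $\mathrm{Op}\,\kappa$ in place of $M$ and with

$$\begin{aligned}
F_\tau(a,b)&=\tau^{n/2}\big\|\mathrm{Op}\big[\kappa(u,v)\,\gamma\big(\sqrt\tau(u-a),\sqrt\tau(v-b)\big)\big]\big\|_q\\
&=\big\|\mathrm{Op}\big[\kappa(a+u/\sqrt\tau,\,b+v/\sqrt\tau)\,\gamma(u,v)\big]\big\|_q.
\end{aligned}\tag{40}$$

The second form follows by translating $x$ and $y$ separately and then dilating both.

As $\tau\to\infty$, the last kernel converges in Hilbert–Schmidt norm to $\kappa(a,b)\gamma$, so $F_\tau(a,b)\to|\kappa(a,b)|\,\|\mathrm{Op}\,\gamma\|_q$. For $\tau\ge1$ that kernel vanishes unless $|(u,v)|$ is at least the distance from $(a,b)$ to the support of $\kappa$. Its Hilbert–Schmidt norm is thus bounded by a fixed Gaussian function of this distance. Dominated convergence gives

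$$\|\mathrm{Op}\,\kappa\|_q\,\|\gamma\|_{r,r'}\le\|\kappa\|_{r,r'}\,\|\mathrm{Op}\,\gamma\|_q,$$

which is Eq. (17). It extends to Schwartz kernels by a smooth cutoff.

## Appendix D

Here we determine the cases of equality in Eqs. (13) and (19). We use two results on functions of one variable. By a Gaussian we mean here a function $e^{-As^2+Bs+C}$ with $A>0$ and $B,C\in\mathbb C$.

- For $1<r<2$, a nonzero $f\in L^r(\mathbb R)$ gives equality in Beckner's inequality only if it is a Gaussian [18].
- A normalized $f$ with $f,\mathcal Ff\in L^1(\mathbb R)$ gives equality in Eq. (25) only if it is a Gaussian [19].

(a) *An extremal $\phi$ is Gaussian on lines.* Let $\zeta$ denote all components of $z$ except the first component of $k$, and let $\phi_\zeta$ be the resulting function of one variable. In deriving Eq. (18), transform that variable first. Apply Beckner's inequality to the other $n-1$ components of $k$, and interchange the $L^r$ and $L^{r'}$ norms by Minkowski's inequality. This sharpens Eq. (13) to

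$$\|\phi\|_r^r-C_{r,q}^{-nr}\|\hat K_\phi\|_q^r\ge\int\frac{d^{2n-1}\zeta}{(2\pi)^n}\left[\|\phi_\zeta\|_r^r-B_r^{-r}\|\mathcal F\phi_\zeta\|_{r'}^r\right],\tag{41}$$

where the norms in the bracket use Lebesgue measure. The bracket is nonnegative, so equality in Eq. (13) forces almost every $\phi_\zeta$ to be zero or a Gaussian.

Suppose instead that a pure state gives equality in Eq. (19). By Eq. (20), the left side of Eq. (41) is then $o(2-r)$. Almost every $\phi_\zeta$ has finite second moments in both representations, so it and its Fourier transform lie in $L^1\cap L^\infty$. The bracket divided by $2-r$ therefore tends to $\frac12\|\phi_\zeta\|_2^2$ times the difference of the two sides of Eq. (25) for the normalized $\phi_\zeta$. By Fatou's lemma this limit vanishes almost everywhere, and the same conclusion follows.

Symplectic transformations preserve extremality and can map any direction to any other. Hence, for every direction, $\phi$ is zero or a Gaussian on almost every line in that direction.

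(b) *It is Gaussian on phase space.* By (a), the zero set of $\phi$ is invariant under every translation, up to null sets. Since $\phi\ne0$, it is a null set. Write $\phi=e^f\omega$ with $f$ real and $|\omega|=1$. For almost all $z,y\in\mathbb R^{2n}$,

$$f(z)=3f(z+y)-3f(z+2y)+f(z+3y),\qquad \omega(z)=\omega(z+y)^2\,\omega(z+2y)^*.\tag{42}$$

Apply $\arctan$ to the first identity, and average both over $y$ in the unit ball. The right sides become continuous functions of $z$, because translations are continuous in measure on bounded sets. We may therefore take $f$ and $\omega$ continuous, so that Eq. (42) holds everywhere.

The third differences of $f$ now vanish, as do the second differences of a continuous phase of $\omega$. Thus $f$ is a quadratic polynomial and the phase is affine. Integrability makes the quadratic part of $f$ negative definite.

(c) *Its widths are those of $\phi_\lambda$.* By Williamson's symplectic diagonalization [20], the operations (14) bring $\phi$ to a product of one-mode Gaussians of the form (6), with parameters $t_1,\dots,t_n>0$. Both $\ln(\|\hat K_\phi\|_q/\|\phi\|_r)$ and $S+\mu H$ are then sums over modes.

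By Appendix A, $t_j$ and $1/t_j$ give the same singular values, whereas $\|\phi\|_r$ and $H$ increase strictly with $t_j$. Hence $t_j\le1$, and we may write $t_j=\tanh(w_j/2)$ with $0<w_j\le\infty$. Direct differentiation gives

$$\frac\partial{\partial w_j}\ln\frac{\|\hat K_\phi\|_q}{\|\phi\|_r}=\frac{\eta(w_j)-\eta(w)}{2\sinh w_j},\qquad \frac{\partial(S+\mu H)}{\partial w_j}=\frac1{\sinh w_j}\left(\mu-\frac{w_j}{\sinh w_j}\right).\tag{43}$$

The first expression changes from positive to negative only at $w_j=w$, and the second from negative to positive only there. In both problems, therefore, $t_j=t$ for all $j$.

(d) *Mixed states.* If a mixed state gives equality in Eq. (19), then every $\phi_j$ in its spectral decomposition is extremal. By strict concavity of the entropies, they all have the same $P$ and the same $\hat\rho$. Functions of the form (14) with equal moduli differ only by a factor $ce^{i\ell\cdot z}$. For $\ell\ne0$ this factor displaces $\hat\rho$, by Eq. (23), and so changes its first moments. Hence all the $\phi_j$ are proportional, and the state is pure.

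## Appendix E

Here we prove Eq. (22). By concavity it suffices to consider a pure detector state $\phi$ and a pure system state $\Psi$. Write $K(x,y)=\langle x|\hat K_\phi|y\rangle$. Let the random vectors $(X,Y)$ have density $|K|^2$, and let $Z$ be independent of them with density $|\Psi|^2$.

The distribution of results is

$$Q(m)=\int d^nx\left|\int d^ny\,e^{-ip_m\cdot y}K(x,y)\Psi(y+x_m)\right|^2.\tag{44}$$

Divided by $(2\pi)^n$, the integrand is a joint density of $(x,x_m,p_m)$ in which $(x,x_m)$ is distributed as $(X,Z-Y)$. Applying Eq. (25) at fixed $(x,x_m)$ gives

$$h(p_m|x_m)\ge h(p_m|x,x_m)\ge n\ln(\pi e)-h(Y|X,Z-Y).$$

In the same way, Eq. (25) applied to Eq. (15) at fixed $u$ gives $h(k|u)\ge n\ln(\pi e)-h\big(\tfrac12(X+Y)\,\big|\,X-Y\big)$. The chain rule and the normalization (4) then yield

$$\begin{aligned}
R&\ge n\ln(e/2)+h(Y-Z)+h(X,Y-Z)-h(X,Y)-h(Z),\\
H&\ge n\ln(e/2)+2h(X-Y)-h(X,Y).
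\end{aligned}\tag{45}$$

It remains to minimize the classical functional

$$\mathcal J=h(Y-Z)+h(X,Y-Z)+2\theta\,h(X-Y)-(1+\theta)\,h(X,Y)-h(Z).\tag{46}$$

We use the theorem of Anantharam, Jog and Nair [21]. Let $\xi$ consist of independent blocks $\xi^{(i)}$ with finite entropies and second moments, let $A_j$ be surjective linear maps, and let $c_j,d_i>0$. The theorem states that the infimum of $\sum_jc_jh(A_j\xi)-\sum_id_ih(\xi^{(i)})$ is unchanged if the blocks are required to be Gaussian.

Introduce $\xi_1=(Y-X)/\sqrt t$, $\xi_2=\sqrt t\,(X+Y)$ and $\xi_3=\sqrt2\,Z$, with the independent blocks $(\xi_1,\xi_2)$ and $\xi_3$. Define the unit vectors

$$\mathbf e=\frac{(t,\,1,\,-\sqrt{2t})}{1+t},\qquad \boldsymbol\nu=\frac{(1,\,t,\,\sqrt{2t})}{1+t}.\tag{47}$$

Then $Y-Z$ is proportional to $\mathbf e\cdot\xi$, and the coefficient vectors of $X$ and $Y-Z$ span the plane orthogonal to $\boldsymbol\nu$. Up to an additive constant, the first three terms of Eq. (46) therefore equal $\sum_jc_jh(A_j\xi)$, with $c=(1,1,2\theta)$, $A_jA_j^T=I$ and

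$$\Pi\equiv\sum_jc_jA_j^TA_j=\left[\mathbf e\mathbf e^T+I_3-\boldsymbol\nu\boldsymbol\nu^T+2\theta\,\mathrm{diag}(1,0,0)\right]\otimes I_n.\tag{48}$$

Since $\theta=(1-t)/(1+t)$, the two diagonal blocks of $\Pi$ are $(1+\theta)I_{2n}$ and $I_n$.

Let $\xi$ be Gaussian with covariance $\Sigma=\Sigma_{12}\oplus\Sigma_3$. Jensen's inequality, applied in an eigenbasis of $A_j\Sigma A_j^T$, gives $\ln\det(A_j\Sigma A_j^T)\ge\mathrm{Tr}[A_j(\ln\Sigma)A_j^T]$. Because $\ln\Sigma$ is block diagonal,

$$\sum_jc_j\ln\det(A_j\Sigma A_j^T)\ge\mathrm{Tr}(\Pi\ln\Sigma)=(1+\theta)\ln\det\Sigma_{12}+\ln\det\Sigma_3,\tag{49}$$

with equality at $\Sigma=I$. Hence $\mathcal J$ is minimal when $\xi$ is a standard Gaussian. For that distribution the right sides of Eq. (45) are

$$n\ln\frac e2+n\ln\frac{(1+t)^2}{2t}=R_\lambda,\qquad n\ln\frac e2+n\ln(2t)=H_\lambda,$$

which proves Eq. (22).
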